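\documentclass[aps,pra,onecolumn,10pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Divergence of fidelity susceptibility and limits to robustness in locally perturbed Kitaev codes with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum phase transitions induced by a parallel field and Ising interactions in the Kitaev code on a cylinder of height $M$, for the square and the triangular lattices. Apart from a free-fermion case, the behaviour of the fidelity susceptibility (FS) at these transitions is known from numerics and scaling arguments. We prove that for every $M\geq 2$, and also on the two-dimensional torus, the FS per site is finite throughout the topological phase and diverges as the quantum critical point is approached. We further prove that the critical perturbation strength is non-increasing in $M$ and exceeds its value on the torus by at most $O(M^{-1/3}\log^{2/3}M)$. Both results hold for every ratio of the two perturbation strengths. The proofs combine correlation inequalities with the Lieb-Robinson bound, and use neither integrability nor a scaling hypothesis. They do not determine the critical exponents.
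\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Quantities from quantum information theory are widely used to locate quantum phase transitions (QPTs), especially when no local order parameter is available. The fidelity susceptibility (FS)~\cite{You} is a common choice, since it refers only to the ground state (GS). It is at most extensive in a gapped phase~\cite{Venuti}. The converse is false: at a Berezinskii-Kosterlitz-Thouless transition the gap closes, while the FS per site stays finite and peaks away from the quantum critical point (QCP)~\cite{Cincio}. Whether the FS detects a given QPT therefore has to be settled for the model at hand.

The Kitaev code~\cite{Kitaev} under local perturbations is a standard example of a QPT out of a topological phase~\cite{Trebst,Hamma,Karimipour,Jamadagni}. Harikrishnan and Pal~\cite{HP} recently studied it on a cylinder of circumference $D$ and height $M$, in the presence of a parallel field and Ising interactions. From exact diagonalization at $M=2$ and $D\leq9$, they found a peak in the FS growing approximately as $D^2$. From Monte Carlo data, they found the cylinder to be more robust than the torus, and fitted the excess critical strength to a power law in $M$, with exponents $1.50$ for the field and $1.95$ for the Ising interaction.

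These models map to ferromagnetic transverse-field Ising models (TFIMs). For the square lattice with $M=2$ and no field, the TFIM reduces to chains, whose FS is known in closed form~\cite{Damski}. In the other cases, including the two-dimensional (2D) TFIM~\cite{Albuquerque}, we know of no published proof that the FS per site diverges. Rigorous work has established sharpness of the transition~\cite{BG} and mean-field behaviour in high dimensions~\cite{Bjornberg,KS}. As for the dependence on $M$, scaling theory predicts a power law~\cite{FB}. For the classical Ising model, the critical points of slabs converge to the bulk value~\cite{Bodineau}, but the proofs state no rate. For percolation, Ref.~\cite{DKT} gives the rate $(\log M)^{-1/2}$. Polynomial one-arm bounds for the classical three-dimensional model were obtained recently~\cite{Pei}, and concern the bulk critical point.

In this paper, we prove that the FS per site diverges at the QCP for every height and on the torus (Theorem~1), and that the QCP of the cylinder converges to that of the torus at a polynomial rate (Theorem~2). Both results come from playing two known inequalities against each other. Ginibre's inequality~\cite{Ginibre}, used in the manner introduced by Lebowitz and Pfister~\cite{LP} for the surface tension, forces a strong response to the perturbation when correlations are large. The Aizenman-Graham inequality~\cite{AG}, whose quantum counterpart appears in~\cite{Bjornberg,KS}, forces a strong response when they are small. We show that the two regimes leave no room in between.

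The model is introduced in Sec.~\ref{subsec:model}, and the inequalities in Sec.~\ref{subsec:ineq}. The FS is treated in Sec.~\ref{subsec:fs} and the robustness in Sec.~\ref{subsec:robust}. Sec.~\ref{sec:conclusion} discusses what remains open. Technical steps are given in the Appendices.

\section{Locally perturbed Kitaev codes}

\subsection{Code on a cylinder and its critical point}
\label{subsec:model}

We take the code on the square or the triangular lattice, periodic along the horizontal direction and open along the vertical one, with $D$ columns and $M\geq2$ rows of vertices. The label $M=\infty$ denotes the $D\times D$ torus. We fix $g,\lambda\geq0$, not both zero, and vary the overall strength $s\geq0$ in
\begin{equation}
H(s)=-\sum_P\mathcal Z_P-\sum_x\mathcal X_x-s\Big(g\sum_i\sigma^z_i+\lambda\sum_{\langle i,j\rangle}\sigma_i^z\sigma_j^z\Big),
\end{equation}
where $\mathcal Z_P$ and $\mathcal X_x$ are the plaquette and the vertex operators. Consider the sector in which all $\mathcal Z_P$ and all non-trivial $z$-loops equal $+1$. There $H$ is, up to a constant, unitarily equivalent to the even sector of~\cite{Trebst,HP}
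\begin{equation}
\tilde H=-\sum_xX_x-sV,\qquad V=\sum_{\{x,y\}}J_{xy}Z_xZ_y,
\end{equation}
with Pauli operators $X_x,Z_x$ on the $N$ vertices. For the square lattice, $J=g$ between nearest neighbours and $J=2\lambda$ across diagonals. For the triangular lattice, $J=g+2\lambda$ between nearest neighbours, except that $J=g+\lambda$ along the two boundary rows. By the Perron-Frobenius theorem, $\tilde H$ has a unique GS, which is even, and no other sector of $H$ lies lower. The FS $\chi$ of this state, and its value $F$ per site, are given by~\cite{You,Albuquerque}
\begin{equation}
\chi=NF=\sum_{n\neq0}\frac{|\langle n|V|0\rangle|^2}{(E_n-E_0)^2}=\int_0^\infty\tau\,\langle V;V(\tau)\rangle\,d\tau .
\label{eq:fs}
\end{equation}
Here and below, $\langle\,\cdot\,;\,\cdot\,\rangle$ is a connected, time-ordered GS correlation in imaginary time.

Let $U$ be the translation by two columns, $|x-y|$ the larger of the column and row separations, and $\mathcal J$ the bulk value of $\sum_yJ_{xy}$. Every site $a$ is joined to $Ua$ by a path of two bonds with couplings at least $J_0>0$, where $J_0$ depends only on $g$ and $\lambda$. We use horizontal bonds, or two diagonals when $g=0$ on the square lattice. Each bond belongs to at most two such paths.

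We work with the symmetric $N\times N$ matrices
\begin{equation}
G_{xy}(\tau)=\langle Z_xZ_y(\tau)\rangle=\int e^{-E|\tau|}\rho_{xy}(dE),\qquad S=G(0),\qquad K=\int_{-\infty}^\infty G(\tau)\,d\tau .
\end{equation}
The spectral measure $\rho$ takes positive semidefinite values, commutes with $U$, and obeys the sum rule $\int E\rho_{xy}(dE)=2\delta_{xy}\langle X_x\rangle$. The lowest energy $\Delta$ in its support is the gap of a single vertex defect. We write $\|\cdot\|$ for the operator norm and $\|R\|_2^2=N^{-1}\sum_{xy}R_{xy}^2$, and define the bubble sums
\begin{equation}
B_\alpha=\max_x\sum_y\int_{-\infty}^\infty|\tau|^\alpha G_{xy}(\tau)^2\,d\tau,\qquad \alpha=0,1 .
\end{equation}

Appendix~\ref{app:sub} shows that $2/(e\Delta)\leq\|K\|\leq4/\Delta^2$. The QCP
\begin{equation}
s_c(M)=\sup\{s:\ \sup_D\|K\|<\infty\}
\end{equation}
is therefore the strength at which the vertex defects cease to be gapped, and we call $s<s_c$ the topological phase. For the nearest-neighbour 2D TFIM, $s_c$ is also the onset of magnetic order~\cite{BG}. Appendix~\ref{app:sub} establishes three further standard properties.
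\begin{enumerate}
\item[(P1)] $1/\mathcal J\leq s_c\leq1/J_0$.
\item[(P2)] For $s<s_c$, $G_{xy}(\tau)$ decays exponentially in $|x-y|+|\tau|$, uniformly in $D$. Both $G$ and $\|K\|$ converge as $D\to\infty$.
\item[(P3)] For $s<s_c$, $\lim_{D\to\infty}\|K\|\geq1/[\mathcal J(s_c-s)]$.
\end{enumerate}
In the estimates below, $1/(2\mathcal J)\leq s\leq1+1/J_0$. The positive constants $c,C$ may change from line to line. They depend only on $g$ and $\lambda$, except in Sec.~\ref{subsec:fs} and Appendix~\ref{app:filter}, where they may also depend on $M$.

\subsection{Correlation inequalities}
\label{subsec:ineq}

We denote space-time points by $u,v,p,q,z$, write $a_\tau=(a,\tau)$, and set $G(u,v)=\langle Z_uZ_v\rangle$. By Griffiths' inequalities, $G$ is non-negative and increasing in all couplings, and $G(u,v)\geq G(u,z)G(z,v)$. The inequalities of Ginibre and Lebowitz read (Appendix~\ref{app:classical})
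\begin{equation}
W(u,v|p,q)\leq\langle Z_uZ_v;Z_pZ_q\rangle\leq G(u,p)G(v,q)+G(u,q)G(v,p),
\label{eq:GL}
\end{equation}
where $W(u,v|p,q)=|G(u,p)G(v,q)-G(u,q)G(v,p)|$. The Aizenman-Graham inequality takes the form (Appendix~\ref{app:AG})
\begin{equation}
2G(u,z)G(z,v)\leq G(u,v)\big[G(u,z)^2+G(v,z)^2\big]+\sum_a\int d\tau\,G(z,a_\tau)^2\langle Z_uZ_v;\varepsilon_a(\tau)\rangle ,
\label{eq:AG}
\end{equation}
with $\varepsilon_a=s\sum_bJ_{ab}Z_aZ_b-4X_a$. Every term in the last sum is non-negative, and $\sum_a\varepsilon_a=6sV+4\tilde H$.

We need the lower bound in (\ref{eq:GL}) along time and along the rows. Taking $p=a_\tau$, $q=a_{\tau+\epsilon}$ and $\epsilon\to0$ gives
\begin{equation}
-2\langle Z_uZ_v;X_a(\tau)\rangle\geq\big|G(u,a_\tau)\partial_\tau G(v,a_\tau)-G(v,a_\tau)\partial_\tau G(u,a_\tau)\big| .
\label{eq:Wt}
\end{equation}
For the rows, let $p,q,p'$ be the three sites of a two-bond path at equal times. Expanding the determinants shows that
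\[
G(v,q)\,W(u,v|p,p')\leq G(v,p')\,W(u,v|p,q)+G(v,p)\,W(u,v|q,p').
\]
The correlation across either bond is at least its two-spin value $\kappa=sJ_0(4+s^2J_0^2)^{-1/2}$, so that $G(v,p),G(v,p')\leq G(v,q)/\kappa$. Hence
\begin{equation}
\kappa\,W(u,v|p,p')\leq W(u,v|p,q)+W(u,v|q,p'),
\label{eq:triangle}
\end{equation}
and summing over the paths yields
\begin{equation}
\langle Z_uZ_v;V(\tau)\rangle\geq c\sum_aW\big(u,v|a_\tau,(Ua)_\tau\big).
\label{eq:Wx}
\end{equation}

\subsection{QPT in the perturbed code: Divergence of fidelity susceptibility}
\label{subsec:fs}

\textbf{Theorem 1.} \emph{Let $M\geq2$ or $M=\infty$. For every $s_0<s_c$, $F$ is bounded on $[0,s_0]$ uniformly in $D$. Moreover,}
\begin{equation}
\lim_{s\uparrow s_c}\ \liminf_{D\to\infty}F=\infty .
\label{eq:thm1}
\end{equation}

In particular, the maximum of $\chi$ over any neighbourhood of $s_c$ grows faster than the number of qubits.

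To prove this, we introduce $\nabla=1-U^2$ and the two positive measures
\[
d\nu=N^{-1}\mathrm{Tr}[\rho(dE)\rho(dE')],\qquad d\nu_1=N^{-1}\mathrm{Tr}[\nabla\rho(dE)\nabla^T\rho(dE')].
\]
The upper bound in (\ref{eq:GL}) gives $\langle V;V(\tau)\rangle\leq CN\|G(\tau)\|_2^2$. Therefore
\[
F\leq C\int\frac{d\nu}{(E+E')^2}\leq C\int\frac{d\nu}{EE'}\leq C\|K\|^2 ,
\]
which is the first assertion. The divergence follows in four steps.

\emph{Step 1: Two lower bounds on $F$.} Since $W$ is symmetric in its two pairs of arguments, (\ref{eq:triangle}) can be applied to the first pair in (\ref{eq:Wx}) as well. This gives
\[
\langle V;V(\tau)\rangle\geq c\sum_{x,a}\big(G_{xa}^2-G_{x,Ua}G_{Ux,a}\big)=\tfrac c2N\|\nabla G(\tau)\|_2^2 .
\]
Next, let $u$ and $v$ merge along the time line of a site $b$ in (\ref{eq:Wt}). For $\tau>0$, we obtain $4\langle X_b;X_a(\tau)\rangle\geq G_{ab}\ddot G_{ab}-\dot G_{ab}^2$. Because $\sum_aX_a=-\tilde H-sV$, the left side sums over $a,b$ to $4s^2\langle V;V(\tau)\rangle$. Inserting both bounds in (\ref{eq:fs}),
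\begin{equation}
\int_0^\infty\tau\|\nabla G\|_2^2\,d\tau=\int\frac{d\nu_1}{(E+E')^2}\leq CF,\qquad\int\Big(\frac{E-E'}{E+E'}\Big)^2d\nu\leq CF .
\label{eq:twobounds}
\end{equation}

\emph{Step 2: $F$ controls the equal-time correlations.} We use the filter
\[
w(t)=\frac{(t-\sin t)^2}{t^5},\qquad R_T=\int w(TE)\rho(dE).
\]
For $t>0$, $w(t)$ lies between two positive multiples of $\min(t,t^{-3})$. Let $d=1$ on a cylinder and $d=2$ on the torus. Appendix~\ref{app:filter} shows that, for $1\leq T\leq cD$,
\begin{align}
\|R_T\|_2^2&\leq CT^2\|\nabla R_T\|_2^2+Ce^{-cT},\label{eq:F1}\\
\|R_T\|^2&\leq CT^d\|R_T\|_2^2+Ce^{-cT}.\label{eq:F2}
\end{align}
Fix $s<s_c$. Then $\Delta$ is bounded below uniformly in $D$, so these bounds apply to $1\leq T\leq2/\Delta$ once $D$ is large. We estimate the total mass of $\nu$ in three parts.
\begin{enumerate}
\item Pairs with $E'/E\notin[\frac12,2]$ have mass at most $CF$, by the second bound in (\ref{eq:twobounds}).
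\item Pairs with $E'/E\in[\frac12,2]$ and $E>1$ have mass at most $2\int EE'd\nu\leq8$, by the sum rule.
\item For the remaining pairs, integrate (\ref{eq:F1}) against $dT/T$ over $[1,2/\Delta]$. The left side dominates $c$ times their mass, since $w(TE)w(TE')\geq c$ for $T\in[1/E,2/E]$. The right side is at most $C(1+F)$, by (\ref{eq:twobounds}) and $\int_0^\infty Tw(TE)w(TE')\,dT\leq C(E+E')^{-2}$.
\end{enumerate}
The total mass of $\nu$ is $\|S\|_2^2$. Hence, for large $D$,
\begin{equation}
\|S\|_2^2\leq C(1+F).
\label{eq:S}
\end{equation}
Together with (\ref{eq:twobounds}) and $\|\nabla G(\tau)\|_2\leq2\|S\|_2$, this also gives $\int|\tau|^\alpha\|\nabla G\|_2^2\,d\tau\leq C(1+F)$ for $\alpha=0,1$.

\emph{Step 3: Bounded $F$ implies bounded bubbles.} Set $\bar B_\alpha=\int_{-\infty}^\infty|\tau|^\alpha\|G\|_2^2\,d\tau$. By translation invariance, $B_\alpha\leq C\bar B_\alpha$. For an integer $\ell\geq1$, define
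\[
f=\frac1\ell\sum_{k=1}^\ell U^{2k},\qquad O=\sum_{xy}f_{xy}Z_xZ_y .
\]
The upper bound in (\ref{eq:GL}) gives $\langle O;O(\tau)\rangle\leq2N\|fG(\tau)\|_2^2$. The Cauchy-Schwarz inequality in the eigenbasis of $\tilde H$ then gives
\begin{equation}
\frac1N\int_0^\infty\langle O;V(\tau)\rangle\,d\tau\leq\sqrt{2F}\,\|fS\|_2,\qquad\frac1N\int_0^\infty\tau\langle O;V(\tau)\rangle\,d\tau\leq\sqrt{F\bar B_1}.
\label{eq:CS}
\end{equation}

Now take $u=x_0$ and $v=y_0$ in (\ref{eq:AG}). Multiply by $f_{xy}|\tau_z|^\alpha/N$, where $\tau_z$ is the time coordinate of $z$. Then sum over $x,y$, and sum and integrate over $z$. On the left we use
\[
N^{-1}\mathrm{Tr}(U^{2k}G^2)=\|G\|_2^2-\tfrac12\|(1-U^{2k})G\|_2^2\geq\|G\|_2^2-\tfrac12\ell^2\|\nabla G\|_2^2 .
\]
The first term on the right is at most $2B_\alpha N^{-1}\mathrm{Tr}(fS)\leq2B_\alpha\|fS\|_2$. In the second term, the integral of $|\tau_z|^\alpha G(z,a_\tau)^2$ over $z$ is at most $B_\alpha+\alpha|\tau|B_0$. We may then replace $\sum_a\varepsilon_a$ by $6sV$, because $\langle O;\tilde H(\tau)\rangle=0$. With (\ref{eq:CS}) and Step 2, the result is
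\begin{equation}
2\bar B_\alpha\leq C\ell^2(1+F)+C(1+\sqrt F)\,\|fS\|_2\,\bar B_\alpha+C\alpha\,\bar B_0\sqrt{F\bar B_1}.
\label{eq:absorb}
\end{equation}

Suppose that (\ref{eq:thm1}) fails. Then there are $A<\infty$ and $s_n\uparrow s_c$ such that, for each $n$, $F(s_n)\leq A$ along a sequence $D\to\infty$. By (P2), $G$ has a limit $G^{(n)}$ at $s_n$, and the norms above converge to the corresponding sums per site. The $G^{(n)}$ increase entrywise to a limit $G^*$, and $\|G^*(0)\|_2<\infty$ by (\ref{eq:S}).

Averages of $\ell$ distinct translates of a square-summable function tend to zero in norm. Thus $\|fG^*(0)\|_2\to0$ as $\ell\to\infty$, and this quantity bounds $\|fG^{(n)}(0)\|_2$ for all $n$. We can therefore fix $\ell$, independently of $n$, so that the middle term in (\ref{eq:absorb}) is at most $\bar B_\alpha$ for large $D$. The case $\alpha=0$ then bounds $\bar B_0$ uniformly in $n$, after which the case $\alpha=1$ bounds $\bar B_1$. By monotone convergence,
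\begin{equation}
\int_0^\infty\tau^{d-1}\|G^*(\tau)\|_2^2\,d\tau<\infty .
\label{eq:finite}
\end{equation}

\emph{Step 4: Contradiction with the closing of the gap.} Take $T=1/\Delta$. Simon's inequality gives $\|G(T)\|\geq e^{-1}$ (Appendix~\ref{app:sub}). Since $w(t)\geq ce^{-t}$ for $t\geq1$, it follows that $\|R_T\|\geq c$. For large $T$, (\ref{eq:F2}) then gives $T^d\|R_T\|_2^2\geq c$. On the other hand,
\[
w(t)w(t')\leq C(1+t+t')^{-3}=\frac C2\int_0^\infty\theta^2e^{-\theta(1+t+t')}d\theta .
\]
Integrating this against $\nu$, with $t=TE$ and $t'=TE'$, we find
\begin{equation}
c\leq\int_0^\infty(\tau/T)^{3-d}e^{-\tau/T}\,\tau^{d-1}\|G(\tau)\|_2^2\,d\tau .
\end{equation}
At $s=s_n$, let $D\to\infty$ along a subsequence on which $T\to T_n$. The inequality survives, and remains true with $G^*$ in place of $G^{(n)}$. By (P3) and $\|K\|\leq4/\Delta^2$, we have $T_n\to\infty$. The right side then tends to zero by (\ref{eq:finite}) and dominated convergence. This contradiction proves Theorem~1. \hfill$\square$

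\subsection{Robustness of the topological phase: Dependence on the height}
\label{subsec:robust}

\textbf{Theorem 2.} \emph{There is a constant $C$, depending only on $g$ and $\lambda$, such that for all $M\geq2$,}
\begin{equation}
s_c(\infty)\leq s_c(M+1)\leq s_c(M)\leq s_c(\infty)+CM^{-1/3}\log^{2/3}M .
\label{eq:thm2}
\end{equation}

The first two inequalities follow from Griffiths' monotonicity. The last one rests on the following criterion, whose constants do not depend on the height.

\textbf{Proposition.} \emph{There are $A_0$ and $C$, depending only on $g$ and $\lambda$, with the following property. If $s_0\leq1/J_0$, $A\geq A_0$, and $\|K(s_0)\|\geq A$ for all large $D$, then}
\begin{equation}
s_c(M)\leq s_0+CA^{-1/3}\log^{2/3}A .
\label{eq:prop}
\end{equation}

We first derive three differential inequalities. Primes denote $d/ds$, and inequalities between matrices are entrywise. Let $u$ and $v$ run over the time lines of $x$ and $y$. Perturbation theory, and the fact that $K$ is homogeneous of degree $-1$ in $\tilde H$, give
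\[
\iint\langle Z_uZ_v;V\rangle\,d\tau_ud\tau_v=K'_{xy},\qquad-\sum_a\iint\langle Z_uZ_v;X_a\rangle\,d\tau_ud\tau_v=(sK)'_{xy}.
\]

Integrate (\ref{eq:AG}) over $\tau_u$ and $\tau_v$, and sum over the sites of $z$ at a fixed time. This gives $2K^2\leq B_0[2K+2sK'+4(sK)']$, that is,
\begin{equation}
(sK)'\geq\frac{K^2}{3B_0}.
\label{eq:D1}
\end{equation}
In (\ref{eq:Wt}), integrate over $\tau_v$ inside the modulus, which removes the first term there. Then use $\int|\dot G_{xa}|\,d\tau\geq2S_{xa}$ and sum over $a$, to obtain
\begin{equation}
(sK)'\geq SK .
\label{eq:D2}
\end{equation}
Finally, let $\mathcal O$ be the orbit of a site $o$ under $U$, which has at least $D/2$ sites, and put $\hat K_o=\sum_{y\in\mathcal O}K_{oy}$. Note that $\hat K_o\leq\|K\|$. In (\ref{eq:Wx}), take $x=o$ and keep only the terms $a\in\mathcal O$. Integrate over both times and sum over $y\in\mathcal O$ inside the modulus. Since $\min_{a\in\mathcal O}K_{oa}\leq2\hat K_o/D$,
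\begin{equation}
\hat K_o'\geq c\,\hat K_o\sum_{a\in\mathcal O}|K_{oa}-K_{o,Ua}|\geq c\,\hat K_o\,(K_{oo}-2\hat K_o/D).
\label{eq:D3}
\end{equation}
These three inequalities are linked by the operator bound $G(\tau)^2\leq\|S\|G(\tau)$, whose diagonal entries give
\begin{equation}
B_0\leq\|S\|\max_oK_{oo}.
\label{eq:link}
\end{equation}

\emph{Proof of the Proposition.} Put $\delta(A)=C_1A^{-1/3}\log^{2/3}A$. We claim that, for a suitable $C_1$ and for $D\geq4A$, the bound $\|K(s_0)\|\geq A$ implies $\|K(s_0+\delta)\|\geq2A$. Suppose not. Then $\|K\|<2A$ on $[s_0,s_0+\delta]$. Let $s_1=s_0+\delta/2$.

Let $\phi\geq0$ be a unit Perron vector of $S(s_1)$. For $s\geq s_1$, monotonicity and (\ref{eq:D2}) give
\[
(s\,\phi^TK\phi)'\geq\|S(s_1)\|\,\phi^TK\phi .
\]
Since $K$ dominates its value at $s=0$, which is the identity, $1\leq\phi^TK\phi<2A$. Integrating over $[s_1,s_0+\delta]$ yields $\|S(s_1)\|\leq C\delta^{-1}\log A$.

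Likewise $1\leq\hat K_o<2A$, and (\ref{eq:D3}) gives $(\log\hat K_o)'\geq c\,[K_{oo}(s_1)-1]$ on the same interval. Hence $K_{oo}(s_1)\leq C\delta^{-1}\log A$ for every $o$. By (\ref{eq:link}) and monotonicity,
\[
B_0\leq C\delta^{-2}\log^2A\qquad\text{for }s\leq s_1 .
\]

Now let $\psi\geq0$ be a unit Perron vector of $K(s_0)$, and set $h=s\,\psi^TK\psi$. From (\ref{eq:D1}) and $\psi^TK^2\psi\geq(\psi^TK\psi)^2$, we get $-(1/h)'\geq1/(3s^2B_0)$. Integrating over $[s_0,s_1]$,
\[
\frac CA\geq\frac1{h(s_0)}\geq\frac{c\,\delta^3}{\log^2A}=\frac{c\,C_1^3}{A}.
\]
This is false for large $C_1$, which proves the claim.

We iterate the claim with $A,2A,4A,\ldots$ The steps add up to $\sum_{k\geq0}\delta(2^kA)\leq C\delta(A)$. For large $A_0$ this is less than $1$, so $s$ stays in the range fixed in Sec.~\ref{subsec:model}. (The lower end is respected because $\|K\|\geq2$ requires $s\geq1/(2\mathcal J)$; see Appendix~\ref{app:sub}.) Thus $\sup_D\|K\|=\infty$ at $s_0+C\delta(A)$, which is (\ref{eq:prop}). \hfill$\square$

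\emph{Proof of Theorem 2.} Take $s_0=s_c(\infty)$. Let $Q_k$ be the square of sites within distance $k$ of $x$, with bulk couplings, and let $K^{Q_k}$ be computed in $Q_k$ alone. As in~\cite{Simon,DCT}, consider
\[
\varphi_k=s\sum_{a\in Q_k,\,b\notin Q_k}K^{Q_k}_{xa}J_{ab}.
\]
If $\varphi_k<1$ at $s_0$, the same holds for slightly larger $s$. Summing the Simon-Lieb inequality (\ref{eq:SLK}) over $y$ would then bound $\|K\|$ on all large tori, contradicting the definition of $s_0$. Hence $\varphi_k\geq1$ at $s_0$ for all $k\geq0$, and so
\[
\sum_{|a-x|=k}K^{Q_k}_{xa}\geq\frac1{s_0\mathcal J}.
\]
On a cylinder with $D>M$, a site in row $r$ is the centre of $\min(r-1,M-r)$ squares $Q_k$ that avoid both boundary rows. By Griffiths' monotonicity, for $M\geq3$,
\[
\|K(s_0)\|\geq\frac1N\sum_{xy}K_{xy}\geq\frac1{Ms_0\mathcal J}\sum_{r=1}^M\min(r-1,M-r)\geq cM .
\]
The Proposition with $A=cM$ gives (\ref{eq:thm2}) for large $M$. The finitely many remaining heights are covered by (P1). \hfill$\square$

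The Proposition has two further consequences. First, $\lim_D\|K\|\leq C(s_c-s)^{-3}\log^2[2+(s_c-s)^{-1}]$ throughout the topological phase, uniformly in $M$. Since $F\leq C\|K\|^2$, the divergence in Theorem~1 is at most a power law. Second, $\|K\|\geq\|K^Q\|$ for any finite patch $Q$ of the cylinder. A large susceptibility in one finite patch therefore bounds the QCP from above, complementing the known lower bounds from the Simon-Lieb inequality.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have shown that the FS faithfully detects the QPT of the Kitaev code under a parallel field and Ising interactions. Starting from the unperturbed code, the FS per site first diverges exactly where the vertex defects become gapless. This holds on both lattices, for every height, and on the torus, where it includes the 2D TFIM. We have also shown that open boundaries never reduce the robustness of the topological phase, and that the gain vanishes at least polynomially with the height. Any shift exponent of the kind fitted in~\cite{HP} must be at least $1/3$.

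Our results fall short of the numerical picture in three respects. Theorem~1 gives no rate of divergence, so the law $\chi\propto D^2$ is not proved here. The exponent in Theorem~2 is well below the fitted values, and we do not prove a positive lower bound on $s_c(M)-s_c(\infty)$. Finally, we do not treat the logarithmic divergence of the entanglement witness reported in~\cite{HP}, or the color code, whose three-spin couplings are not covered by (\ref{eq:AG}).

\appendix

\section{Classical inequalities and the Trotter limit}
\label{app:classical}

Consider a finite zero-field Ising ferromagnet with spins $Z_u=\pm1$ and couplings $\beta_{pq}\geq0$. Besides Griffiths' inequalities, we use the following results.
\begin{enumerate}
\item Lebowitz's inequality~\cite{Lebowitz} is the upper bound in (\ref{eq:GL}).
\item Ginibre's inequality~\cite{Ginibre} states that, for two independent copies $Z,Z'$, any product of factors $Z_u\pm Z'_u$ has non-negative expectation. Expanding $(Z_u-Z_u')(Z_v+Z_v')(Z_p\mp Z_p')(Z_q\pm Z_q')$ gives the lower bound in (\ref{eq:GL}).
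\item Simon's inequality~\cite{Simon} states that $G(u,v)\leq\sum_{z\in\Sigma}G(u,z)G(z,v)$ whenever $\Sigma$ separates $u$ from $v$.
\item The Simon-Lieb inequality~\cite{Simon,DCT} states that, for $u\in Q$,
\begin{equation}
G(u,v)\leq G^Q(u,v)+\sum_{p\in Q,\,q\notin Q}G^Q(u,p)\tanh\beta_{pq}\,G(q,v).
\label{eq:SL}
\end{equation}
Here $G^Q$ is computed in $Q$ alone and vanishes for $v\notin Q$. The case $v\in Q$ follows from the usual case $v\notin Q$ by attaching to $v$ an extra spin outside $Q$.
\end{enumerate}

The operator $e^{\epsilon sV/2}e^{\epsilon\sum_xX_x}e^{\epsilon sV/2}$ is proportional to the transfer matrix of such a ferromagnet. It has $\beta=\epsilon sJ_{ab}$ on spatial bonds and $e^{-2\beta}=\tanh\epsilon$ on temporal bonds. At fixed $D$, we send the temporal extent to infinity and then $\epsilon\to0$. Because the GS is unique and gapped at fixed $D$, correlations converge with uniform exponential decay in time, and sums over time converge to integrals. Since $Z_a\tilde HZ_a=\tilde H+2X_a$, the product of the two spins on a temporal bond acts as $1-2\epsilon X_a+O(\epsilon^2)$.

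This gives (\ref{eq:GL}) and (\ref{eq:Wt}) for $\tilde H$. Applied to a time slice, Simon's inequality gives $G(\tau+\tau')\leq G(\tau)G(\tau')$ entrywise for $\tau,\tau'\geq0$. Applied to a set of sites $Q\ni x$ at all times, (\ref{eq:SL}) gives
\begin{equation}
K_{xy}\leq K^Q_{xy}+s\sum_{a\in Q,\,b\notin Q}K^Q_{xa}J_{ab}K_{by}.
\label{eq:SLK}
\end{equation}

\section{The Aizenman-Graham inequality}
\label{app:AG}

We need the inequality of~\cite{AG} with two of its four points merged,
\begin{equation}
2G(u,z)G(z,v)\leq G(u,v)\big[G(u,z)^2+G(v,z)^2\big]+\sum_{(p,q)}\tanh\beta_{pq}\,G(z,p)^2\langle Z_uZ_v;Z_pZ_q\rangle ,
\label{eq:AGc}
\end{equation}
where the sum runs over oriented bonds. For completeness, we recall its proof by random currents~\cite{Aizenman}.

Let $\mathbb E^{\mathcal A,\mathcal B}$ denote the weighted sum over two currents with source sets $\mathcal A$ and $\mathcal B$, taken modulo two, normalized by $\mathbb E^{\mathcal A,\mathcal B}[1]=\langle Z_{\mathcal A}\rangle\langle Z_{\mathcal B}\rangle$. Let $\mathcal C_u$ be the cluster of $u$ in the sum of the currents. Let $G_{\mathcal C}$ be the two-point function with $\mathcal C$ deleted, set to zero if an argument lies in $\mathcal C$. Two standard facts are used~\cite{Aizenman}. By the switching lemma, on the event that two points are connected, they may be added to both source sets without changing the weight of any function of the summed current. Also, given a cluster, the currents outside it are independent currents on the remaining graph.

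Put $P(up|qv)=\mathbb E^{qv,\emptyset}[G_{\mathcal C_q}(u,p)]$. This is the $\mathbb E^{upqv,\emptyset}$ weight of the event that $u,p$ lie in one cluster and $q,v$ in another. By switching,
\begin{equation}
\langle Z_uZ_v;Z_pZ_q\rangle=P(up|qv)+P(vp|qu).
\label{eq:piv}
\end{equation}
Under $\mathbb E^{uz,\emptyset}$ we have $z\in\mathcal C_u$. Inequality (\ref{eq:SL}), started from $v$ in the complement of $\mathcal C_u$, gives
\[
G(z,v)\leq G(z,v)\mathbf 1_{v\in\mathcal C_u}+\sum_{(p,q)}\tanh\beta_{pq}\,G(z,p)\,\mathbf 1_{p\in\mathcal C_u}G_{\mathcal C_u}(q,v).
\]
Apply $\mathbb E^{uz,\emptyset}$. The left side becomes $G(u,z)G(z,v)$. By switching, the first term on the right becomes $G(u,v)G(v,z)^2$. For the other terms, we switch and then condition on the cluster of $q$ instead of that of $p$:
\[
\mathbb E^{uz,\emptyset}\big[\mathbf 1_{p\in\mathcal C_u}G_{\mathcal C_u}(q,v)\big]=\mathbb E^{up,pz}\big[G_{\mathcal C_p}(q,v)\big]=\mathbb E^{qv,\emptyset}\big[G_{\mathcal C_q}(u,p)\,G_{\mathcal C_q}(p,z)\big]\leq G(p,z)\,P(up|qv).
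\]
Adding the resulting inequality to the one with $u$ and $v$ exchanged, and using (\ref{eq:piv}), proves (\ref{eq:AGc}).

In the Trotter limit, the spatial bonds leaving $p=a_\tau$ contribute $\epsilon s\sum_bJ_{ab}Z_aZ_b$. Each of the two temporal bonds has $\tanh\beta\to1$ and contributes $-2\epsilon X_a$. This yields (\ref{eq:AG}).

\section{Properties of the topological phase}
\label{app:sub}

\emph{The gap.} From $G(n\tau)\leq G(\tau)^n$ entrywise, we get $\|G(n\tau)\|^{1/n}\leq\|G(\tau)\|$. The left side tends to $e^{-\Delta\tau}$, so $\|G(\tau)\|\geq e^{-\Delta\tau}$. As $G(\tau)$ decreases with $|\tau|$ in the operator sense, $\|K\|\geq2T\|G(T)\|\geq2/(e\Delta)$ for $T=1/\Delta$. Conversely, the sum rule gives $K=2\int E^{-1}\rho(dE)\leq4/\Delta^2$ as operators.

\emph{Property (P1).} The upper bound in (\ref{eq:GL}) gives $0\leq K'\leq KJK$ entrywise. Hence $1/\|K\|$ is Lipschitz in $s$ with constant $\mathcal J$. Since $K$ is the identity at $s=0$, we have $1/\|K\|\geq1-s\mathcal J$, and so $s_c\geq1/\mathcal J$. The two-bond paths form a chain with couplings at least $sJ_0$. The gap of the uniform chain closes at $sJ_0=1$~\cite{Pfeuty}, so $s_c\leq1/J_0$ by monotonicity.

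\emph{Property (P2).} Let $s<s_c$. Then $\Delta$ is bounded below uniformly in $D$, and $G_{xy}(\tau)\leq e^{-\Delta|\tau|}$. By translation invariance, the row sums of $K$ are also bounded uniformly in $D$. Each $x$ therefore has a radius $k\leq k_0$, with $k_0$ independent of $D$, for which $s\mathcal J\sum_{|a-x|=k}K_{xa}\leq\frac12$. Iterating (\ref{eq:SLK}) shows that $K_{xy}$ decays exponentially in $|x-y|$. Griffiths' inequalities give $G_{xy}(\tau')\geq e^{-2|\tau-\tau'|}G_{xy}(\tau)$, so $G_{xy}(\tau)\leq K_{xy}$. The geometric mean of the two bounds on $G$ gives the joint decay.

Now switch off the bonds leaving a box of radius $L$ around $x$. By the upper bound in (\ref{eq:GL}) and the decay just proved, $G_{xy}(\tau)$ changes by an amount exponentially small in $L$, uniformly in $D$. Hence $G$ converges as $D\to\infty$. So does $\|K\|$, which is the norm of the zero-momentum block of $K$.

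\emph{Property (P3).} If (P3) failed, the Lipschitz bound would keep $\|K\|$ bounded uniformly in $D$ slightly beyond $s_c$, contrary to the definition of $s_c$.

\section{Locality of the filtered correlations}
\label{app:filter}

We combine a band-limited filter with the light cone, in the spirit of~\cite{HK}. The Lieb-Robinson bound~\cite{LR,HK} states that $\|[e^{it\tilde H}Z_xe^{-it\tilde H},Z_y]\|\leq Ce^{v_0|t|-|x-y|}$, with a velocity $v_0\geq1$ independent of $D$. The GS expectation of this commutator is $-2i\int\sin(Et)\rho_{xy}(dE)$.

The function $w$ is odd, integrable on the real line, and entire of exponential type $2$. By the Paley-Wiener theorem, $w(t)=\int_0^2\omega(\theta)\sin(t\theta)\,d\theta$ with $\omega$ bounded. Hence
\[
|(R_T)_{xy}|\leq Ce^{2v_0T-|x-y|}.
\]
Let $L=\lceil4v_0T\rceil$, and let $R$ be the part of $R_T$ with $|x-y|\leq L$. The absolute row sums of $R_T-R$ are at most $Ce^{-cT}$, and so are both of its norms. It therefore suffices to prove (\ref{eq:F1}) and (\ref{eq:F2}) for $R$.

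For $D>6L$, the matrices $R$ and $U^{2L}R$ have disjoint supports. Thus
\[
\|R\|_2\leq\|(1-U^{2L})R\|_2\leq L\|\nabla R\|_2 ,
\]
which gives (\ref{eq:F1}). Each row of $R$ has at most $CT^d$ non-zero entries, and Euclidean norm at most $C\|R\|_2$ by translation invariance. The operator norm of a symmetric matrix is at most its largest absolute row sum, so $\|R\|\leq CT^{d/2}\|R\|_2$. This gives (\ref{eq:F2}).

\end{document}
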